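# The General Solution of the Ultradiscrete Painlevé Equation of Type $A_6^{(1)}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ultradiscrete Painlevé equation of type $A_6^{(1)}$ is solved for all real initial values. Apart from an elementary family parametrized by a triangle, every solution is given by one formula, whose $\tau$-function is a maximum over a single integer. The two parameters of this formula are explicit first integrals, and they are invariant under the Bäcklund transformation. The connection problem between $n\to-\infty$ and $n\to+\infty$ is solved, and the answer is shown to be the limit of the connection map for positive solutions of the $q$-Painlevé equation.

*Mathematics Subject Classification:* 33E17; 39A12

## 1 Introduction

The discrete Painlevé equations are non-autonomous integrable mappings of the plane [16], classified by their spaces of initial values [18]. Their special solutions are well understood. For several of them generic solutions have been expanded in series [1, 10], and the connection problem of $q$-Painlevé VI has been studied in [9, 17].

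A difference equation without subtraction has a piecewise linear counterpart, obtained by ultradiscretization [20]. One writes each variable as $e^{X/\varepsilon}$ and lets $\varepsilon\to+0$, so that sums become maxima and products become sums. Special solutions of ultradiscrete Painlevé equations are given, for instance, in [14, 19]. Initial value problems for the autonomous equations are solved in [12, 13]. Ormerod and Yamada [15] showed that in the non-autonomous case the invariant polygons are replaced by spirals.

We consider the $q$-Painlevé equation of type $A_6^{(1)}$ ($q$-$P(A_6)$),

$$f_nf_{n-1}=1+g_{n-1},\qquad g_ng_{n-1}=\frac{aq^{2n}f_n}{f_n+q^n},\tag{1.1}$$

a $q$-analogue of Painlevé II [3, 18]. Murata [11] introduced its ultradiscrete limit, ud-$P(A_6)$, and obtained two-parameter solutions by joining at most three linear branches. The parameters of these solutions lie in a bounded set, and he remarked that arbitrary initial values would require many branches. Later work treats the version with parity variables. Airy-type solutions are constructed in [5, 8], and Igarashi and Takemura [6] found two-parameter solutions with further patterns of branches. To our knowledge, no formula for arbitrary initial values has been published.

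In this paper we give all solutions of ud-$P(A_6)$. We show that the space of solutions is the disjoint union of a half-cylinder and a closed triangle. On the half-cylinder a single formula holds for all $n$, however often the solution changes branch. Its parameters can be read off from six consecutive values of the solution, taken at any time.

The shape of the formula was suggested by the Fourier series for Painlevé $\tau$-functions [1, 2, 10] and by the piecewise cubic prepotentials of five-dimensional gauge theories [7]. Its parameters may be pictured as the label of a spiral, like those of [15], and a length along it. The proofs are direct and use none of these results.

In Section 2 we write ud-$P(A_6)$ as a scalar equation and prove that every solution is eventually linear in both directions. Section 3 contains the general solution, and Section 4 the connection formula. Section 5 treats the Bäcklund transformation. In Section 6 we return to $q$-$P(A_6)$, and Section 7 contains concluding remarks.

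## 2 Ultradiscrete Painlevé equation

The equation ud-$P(A_6)$ is

$$F_n+F_{n-1}=\max(0,G_{n-1}),\qquad G_n+G_{n-1}=A+2nQ-\max(0,nQ-F_n),\tag{2.1}$$

where $A\in\mathbb R$ and $Q\neq0$. The substitution $(F_n,G_n)\mapsto(F_{-n},G_{-n-1})$ changes the sign of $Q$, and (2.1) is invariant under a common positive scaling of $F,G,A,Q$. We therefore assume throughout that

$$2Q=1.$$

Write $x_+=\max(0,x)$ and put

$$Y_{2n}=nQ-F_n,\qquad Y_{2n+1}=G_n,\qquad C_{2n}=A+2nQ,\qquad C_{2n+1}=(2n+1)Q.$$

Then (2.1) becomes

$$Y_{j-1}+Y_{j+1}=C_j-(Y_j)_+,\qquad C_{j+2}=C_j+1.\tag{2.2}$$

A solution is determined by any two consecutive values. The two linear branches of (2.2) are

$$K_{j-1}+K_j+K_{j+1}=C_j,\tag{2.3}$$

$$L_{j-1}+L_{j+1}=C_j.\tag{2.4}$$

Their general solutions are

$$K_j=B_j+X_j,\qquad B_j=\tfrac13(2C_{j+1}-C_{j+2}),\qquad L_j=\tfrac12C_{j+1}-\tfrac14+D_j,$$

where $X_{j-1}+X_j+X_{j+1}=0$ and $D_{j+2}=-D_j$. In particular $L_{j+4}=L_j+1$. The differences

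$$p_j=K_{j+2}-K_j=\tfrac13+X_{j+2}-X_j$$

have period 3 and satisfy $p_0+p_1+p_2=1$.

Next let $q=e^{Q/\varepsilon}$, $a=e^{A/\varepsilon}$ and $c_j=e^{C_j/\varepsilon}$. In the variables $y_{2n}=q^n/f_n$ and $y_{2n+1}=g_n$, equation (1.1) reads

$$y_{j-1}y_{j+1}(1+y_j)=c_j,\qquad c_{j+2}=q^2c_j.\tag{2.5}$$

Given a solution $Y$ of (2.2), let $y$ solve (2.5) with $y_0=e^{Y_0/\varepsilon}$ and $y_1=e^{Y_1/\varepsilon}$, and put $Y^\varepsilon_j=\varepsilon\log y_j$. For each fixed $j$ we have $Y_j^\varepsilon\to Y_j$ as $\varepsilon\to+0$, so we set $Y^0=Y$.

**Lemma 1.** *Let $\varepsilon_0>0$. There is a constant $M$, uniform for $(Y_0,Y_1)$ in a bounded set, such that for $0\le\varepsilon\le\varepsilon_0$*

$$Y^\varepsilon_j\ge \frac j6-M\quad(j\ge0),\qquad Y_j^\varepsilon\le\frac j4+M\quad(j\le0).$$

*Proof.* Let $\varepsilon>0$. Put $u_j=c_j/y_{j+1}=y_{j-1}(1+y_j)$ and

$$w_j=y_j+y_{j+1}+y_jy_{j+1}+\frac{c_{j+1}}{y_j}+\frac{c_j}{y_{j+1}},$$

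which for $q=1$ is the usual invariant of the mapping. The term $c_{j+1}/y_j$ equals both $q^2u_{j-1}$ and $y_{j+2}(1+y_{j+1})$. Hence

$$w_j=y_{j+1}+u_{j+1}+u_j+q^2u_{j-1}=y_{j+2}+u_{j+2}+u_{j+1}+u_j.$$

It follows that $w_{j+1}-w_j=(q^2-1)u_j>0$, and then that

$$w_{j+3}=q^2w_j-(q^2-1)y_{j+2}<q^2w_j,\qquad w_{j+4}=q^2w_j+(q^2-1)y_{j+2}y_{j+3}>q^2w_j.$$

Thus $w_j\le q^{2\lceil j/3\rceil}w_0$ for $j\ge0$, and $w_j\le q^{2\lceil j/4\rceil}w_0$ for $j\le0$. We also have $c_{j+1}/w_j\le y_j\le w_j$ and

$$\varepsilon\log w_0\le\max(Y_0,\,Y_1,\,Y_0+Y_1,\,C_1-Y_0,\,C_0-Y_1)+\varepsilon_0\log5.$$

Since $\varepsilon\log q^2=1$ and $C_j=j/2+O(1)$, the bounds follow. The case $\varepsilon=0$ is obtained in the limit. ∎

By Lemma 1, every solution $Y$ coincides with a solution $K$ of (2.3) for $j\gg0$ and with a solution $L$ of (2.4) for $j\ll0$. We call $K$ and $L$ the *tails* of $Y$. Conversely, every $K$ is positive for $j\gg0$ and every $L$ is negative for $j\ll0$, so each is the tail of exactly one solution.

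## 3 Solutions

We first construct two families of solutions. We then compare their tails $K$ to show that the families are disjoint and exhaust all solutions.

We use the functions

$$\psi(x)=\sum_{l\ge0}(x-l)_+,\qquad \Theta(x)=\sum_{l\ge1}l\,(x-l)_+,\qquad \Xi(x)=\frac{\Theta(x)-\Theta(-x)}3.$$

They are linear between consecutive integers. The function $\psi$ is convex and vanishes for $x\le0$. From the definitions,

$$\psi(x)-\psi(x-1)=x_+,\qquad \Theta(x+1)-\Theta(x)=\psi(x),\qquad \Xi(x+1)-2\Xi(x)+\Xi(x-1)=\frac x3.\tag{3.1}$$

At integers $\Xi(x)=(x^3-x)/18$, and at integers $x\ge-1$ we have $\psi(x)=x(x+1)/2$. Linear interpolation gives

$$\Xi(x+2)-\Xi(x-1)=\psi(x)+\frac13,\qquad \psi(x)=\frac{x(x+1)}2+\rho(x)\qquad(x\ge-1),\tag{3.2}$$

where $\rho(x)=\frac12\{x\}(1-\{x\})$ and $\{x\}$ is the fractional part of $x$.

**Theorem 1.** *Let $U\in\mathbb R/\mathbb Z$ and $S>0$. Define*

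$$\Phi_j(E)=\left(S+\tfrac13\right)E-\Xi(3E-C_j-C_{j+1})+\Theta(E-C_j)+\Theta(E-C_{j+1})+\Theta(-E),$$

$$T_j=\max_{E\in I_j}\Phi_j(E),\tag{3.3}$$

*where*

$$I_j=\{E\in U+\mathbb Z:\ 2E+1\ge\max(C_j,C_{j+1}),\ \ 3E+1\ge C_j+C_{j+1}\}.$$

*Then the maximum exists, and*

$$Y_j=B_j-(T_{j+1}-T_j-T_{j-1}+T_{j-2})\tag{3.4}$$

*satisfies (2.2) for all $j\in\mathbb Z$. Equivalently, ud-$P(A_6)$ has the solution*

$$F_n=\frac{nQ+A}3+T_{2n+1}-T_{2n}-T_{2n-1}+T_{2n-2},$$

$$G_n=\frac{(2n+1)Q+2A}3-T_{2n+2}+T_{2n+1}+T_{2n}-T_{2n-1}.$$

We denote this solution by $Y(U,S)$ and say that it is of the *first kind*. Under (3.4), equation (2.2) takes the bilinear form

$$T_{j+2}+T_{j-3}=\max(T_j+T_{j-1},\ T_{j+1}+T_{j-2}-B_j).$$

This is the ultradiscrete limit of a non-autonomous Somos-5 recurrence (cf. [4]).

To prove the theorem we locate the maximum in (3.3). For a pair $(j,E)$ write

$$\alpha=2E-C_{j+2},\qquad \beta=2E-C_{j+3},$$

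$$N_j(E)=\psi(\alpha+\beta-E)-\psi(\alpha-E)-\psi(\beta-E)+\psi(-E).\tag{3.5}$$

By (3.1) and (3.2),

$$\Phi_j(E)-\Phi_j(E-1)=S-N_j(E)\qquad\text{if }\ \alpha+\beta-E\ge-1.\tag{3.6}$$

For $E\in U+\mathbb Z$, the condition $E-1\in I_j$ means that $\alpha\ge0$, $\beta\ge0$ and $\alpha+\beta\ge E$.

When $(j,E)$ is replaced by $(j-1,E)$ or by $(j+3,E+1)$, the pair $(\alpha,\beta)$ becomes $(\beta+1,\alpha)$. When $(j,E)$ is replaced by $(j+4,E+1)$, the pair is unchanged. Hence (3.1) gives

$$N_{j-1}(E)-N_j(E)=(\alpha+\beta+1-E)_+-(\beta+1-E)_+,\tag{3.7}$$

$$N_{j+3}(E+1)-N_j(E)=(\alpha-E)_+-(-E)_+,\tag{3.8}$$

$$N_j(E)-N_{j+4}(E+1)=(\alpha+\beta-E)_+-(\alpha-E)_+-(\beta-E)_++(-E)_+.\tag{3.9}$$

If $\alpha\beta\le0$, then $N_j(E)\le0$ by the convexity of $\psi$. If $\alpha,\beta\ge0$ and $\alpha+\beta\le E$, then $N_j(E)=0$. Therefore

$$N_j(E)>0\ \text{ and }\ \max(\alpha,\beta)\ge0\quad\Longrightarrow\quad \alpha>0,\ \ \beta>0,\ \ \alpha+\beta>E.\tag{3.10}$$

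Let $\Omega$ be the set of pairs $(j,E)\in\mathbb Z\times(U+\mathbb Z)$ with $\alpha\ge0$, $\beta\ge0$ and $N_j(E)\ge S$.

**Lemma 2.** *For each $E\in U+\mathbb Z$ there is an integer $i(E)$ such that $(j,E)\in\Omega$ if and only if $j<i(E)$. Moreover,*

$$i(E+1)-i(E)\in\{3,4\},\qquad T_j=\Phi_j(E)\quad\text{for }\ i(E)\le j<i(E+1).$$

*Proof.* For $\alpha,\beta\ge0$ the right-hand sides of (3.7)–(3.9) are non-negative, the last one by the convexity of $x_+$. So $(j,E)\in\Omega$ implies $(j-1,E)\in\Omega$ and $(j+3,E+1)\in\Omega$, while $(j+4,E+1)\in\Omega$ implies $(j,E)\in\Omega$.

Fix $E$. For $j\gg0$ we have $\alpha<0$. As $j\to-\infty$, both $\alpha$ and $\beta$ tend to $+\infty$, and so does $N_j(E)$ by (3.7). Together with the three implications, this proves that $i(E)$ exists and that $3\le i(E+1)-i(E)\le4$.

Let $i(E)\le j<i(E+1)$. Then $(j,E')\in\Omega$ exactly when $E'\ge E+1$. In particular $E\in I_j$, by (3.10). If $E'-1\in I_j$, then (3.6) shows that $\Phi_j(E')-\Phi_j(E'-1)$ is positive for $E'\le E$ and non-positive for $E'>E$. Hence the maximum is attained at $E$. ∎

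*Proof of Theorem 1.* Put $e=3E-C_j-C_{j+1}$. By (3.1),

$$(\Phi_{j+1}-\Phi_j-\Phi_{j-1}+\Phi_{j-2})(E)=-\frac{2e+1}3+(E-C_j)_+,$$

and therefore

$$B_j-(\Phi_{j+1}-\Phi_j-\Phi_{j-1}+\Phi_{j-2})(E)=E-(C_j-E)_+.\tag{3.11}$$

Fix $E\in U+\mathbb Z$ and set

$$i=i(E),\qquad \lambda=N_{i-1}(E)-S,\qquad \mu=S-N_i(E),\qquad \delta=3E-C_{i+1}-C_{i+2}.$$

Since $(i-1,E)\in\Omega$, we have $\lambda\ge0$, and (3.10) gives $\delta>0$ and $2E-C_{i+2}>0$. Also $\mu>0$, for otherwise (3.10) would give $(i,E)\in\Omega$. From (3.7) with $j=i$ and $j=i-1$ we obtain

$$\lambda+\mu=2E-C_{i+2}-(C_{i+1}-E)_+,\tag{3.12}$$

$$N_{i-2}(E)-N_{i-1}(E)=\delta+1-(E-C_i)_+.$$

By Lemma 2, $T_j=\Phi_j(E-1)$ for $i-3\le j\le i-1$, and $T_j=\Phi_j(E)$ for $i\le j\le i+2$. Since $\delta>0$, equation (3.6) applies for $j=i-2,i-1,i$. Combining it with (3.11), we find

$$\begin{aligned}
Y_{i-1}&=E-1-(C_{i+1}-E)_+-\mu,\\
Y_i&=E-(C_i-E)_+-\bigl(N_{i-2}(E)-N_{i-1}(E)\bigr),\\
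Y_{i+1}&=E-(C_{i+1}-E)_+-\lambda .
\end{aligned}$$

By the two preceding identities, these reduce to

$$Y_{i-1}=C_i-E+\lambda,\qquad Y_i=C_{i+1}-E,\qquad Y_{i+1}=C_{i+2}-E+\mu=E-(Y_i)_+-\lambda.\tag{3.13}$$

Adding the first and last expressions gives (2.2) at $j=i$.

Let $i',\lambda',\mu'$ be the corresponding quantities for $E+1$. It remains to check (2.2) for $i<j<i'$.

Suppose that $i'=i+3$. Then $E>0$. Indeed, if $E\le0$, the right-hand side of (3.9) vanishes for $j=i-1$, which gives $(i+3,E+1)\in\Omega$, a contradiction. Now (3.8) yields

$$\lambda'=\lambda+(E-C_{i+1})_+,\qquad \mu'=\mu-(E-C_{i+2})_+.$$

Using (3.13) at $i$ and at $i'$, we get

$$Y_{i+1}=\mu'+(C_{i+2}-E)_+>0,\qquad Y_{i+2}=\lambda+(Y_i)_+\ge0,\qquad Y_{i+3}=C_{i+2}-E.$$

Also $Y_{i+1}+Y_{i+2}=E$ by (3.13). Hence (2.2) holds at $j=i+1$ and $j=i+2$.

Suppose that $i'=i+4$. Then (3.8) with $j=i$ reads

$$\lambda'+\mu=(E-C_{i+2})_+-(-E)_+.$$

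The left-hand side is positive, so $E>C_{i+2}$. Since $T_j=\Phi_j(E)$ for $i\le j\le i+3$, equation (3.11) gives $Y_{i+2}=E$. Using (3.13) at $i$ and at $i'$, we get

$$Y_{i+1}=-\lambda'-(-E)_+\le0,\qquad Y_{i+3}=-\mu-(-E)_+<0,\qquad Y_{i+4}=C_{i+3}-E.$$

Thus

$$Y_i+Y_{i+2}=C_{i+1},\qquad Y_{i+1}+Y_{i+3}=C_{i+2}-E_+,\qquad Y_{i+2}+Y_{i+4}=C_{i+3}.$$

These are the equations (2.2) at $j=i+1,i+2,i+3$. ∎

The second family is of the type constructed in [11], except that the switching times now depend on the solution.

**Theorem 2.** *Let $K$ be a solution of (2.3) with $p_0,p_1,p_2\ge0$, and let $m$ be the largest integer with $K_m<0$. Let $L$ be the solution of (2.4) with*

$$L_m=K_m+\psi(C_m-K_{m+1})-\psi(K_{m+1}-1),\qquad L_{m+1}=K_{m+1}.\tag{3.14}$$

*For $j-m$ even, put $V_j=L_j-\psi(L_{j-1})+\psi(L_{j-3})$. Then*

$$Y_j=\begin{cases}K_j&(j\ge m),\\ L_j&(j\le m+1,\ j-m\text{ odd}),\\ V_j&(j\le m,\ j-m\text{ even})\end{cases}\tag{3.15}$$

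*is a solution of (2.2) with tails $K$ and $L$. Moreover, $m$ is the largest index at which $V_j<0$.*

*Proof.* Since $L_{m-1}=C_m-K_{m+1}$ and $L_{m-3}=K_{m+1}-1$, we have $V_m=K_m$. So (3.15) is consistent. Equation (2.2) holds for $j>m$, because $K_j\ge0$ there.

From $L_{j-5}=L_{j-1}-1$ and (3.1) we get

$$V_j+V_{j-2}=C_{j-1}-(L_{j-1})_+.\tag{3.16}$$

This gives (2.2) at $m-1,m-3,\dots$. At the remaining indices $j=m,m-2,\dots$, equation (2.2) follows from (2.4) once we know that $V_j\le0$.

The two numbers

$$L_{m+1}-L_{m-1}=p_{m-1}-K_m,\qquad L_{m-1}-L_{m-3}=p_{m+1}+K_{m+2}$$

are non-negative and have sum 1. Hence $0\le L_{j-1}-L_{j-3}\le1$ whenever $j-m$ is even, and (3.16) gives

$$V_j-V_{j-4}=1-(L_{j-1})_++(L_{j-3})_+\ge0.$$

Since $L_{m-1}=K_{m-1}+K_m$ and $L_{m+3}=K_{m+2}+K_{m+3}$, equation (3.16) also gives

$$V_{m-2}\le-p_{m-2}\le0,\qquad V_{m+2}=K_{m+2}\ge0,\qquad V_{m+4}=p_{m+2}\ge0.$$

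As $V_m<0$, it follows that $V_j\le0$ for $j\le m$ and $V_j\ge0$ for $j>m$. Finally, $V_j=L_j$ for $j\ll0$. ∎

We say that these solutions are of the *second kind*. To recognize the kind of an arbitrary solution $Y$, put

$$Z_j=C_{j+1}-Y_j,\qquad S_j=N_j(Z_j)+Z_j-Z_{j+1},\tag{3.17}$$

with $N_j$ as in (3.5). Call $i$ a *peak* of $Y$ if

$$Z_{i-1}\le Z_i,\qquad Z_{i+1}<Z_i,\qquad S_i>0.$$

**Theorem 3.** *Every solution of ud-$P(A_6)$ is of exactly one of the two kinds, and its parameters, $(U,S)$ or $K$, are unique. Given any four consecutive indices, the solution is of the first kind if and only if one of them is a peak. In that case*

$$U\equiv Z_i \pmod 1,\qquad S=S_i$$

*for every peak $i$.*

*Proof.* For the solution $Y(U,S)$ and $i=i(E)$, equation (3.13) says that

$$Z_{i-1}=E-\lambda,\qquad Z_i=E,\qquad Z_{i+1}=E-\mu.$$

So $i(E)$ is a peak with $Z_i\equiv U$ and $S_i=S$. By Lemma 2, any four consecutive indices contain such a peak.

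Conversely, let $i$ be a peak of a solution $Y$. Put $E=Z_i$, $S=S_i$, $\lambda=Z_i-Z_{i-1}\ge0$ and $\mu=Z_i-Z_{i+1}>0$. Equation (2.2) at $j=i$ is then exactly (3.12). Since $\lambda+\mu>0$, we obtain

$$2E-C_{i+2}>0,\qquad 3E-C_{i+1}-C_{i+2}>0.$$

Now (3.7) gives $N_{i-1}(E)-N_i(E)=\lambda+\mu$, so that

$$N_i(E)=S-\mu<S\le S+\lambda=N_{i-1}(E).$$

By (3.10), this means that $i=i(E)$ for the parameters $(E,S)$. By (3.13), the solutions $Y$ and $Y(E,S)$ agree at $i$ and $i+1$. Hence $Y=Y(Z_i,S_i)$.

Now let $Y$ be any solution, with tail $K$. For $j\gg0$ we have $Z_j=K_{j+1}+K_{j+2}$, and therefore

$$Z_j-Z_{j-1}=p_j,\qquad Z_{j+3}=Z_j+1.$$

For $i\gg0$ the four arguments of $\psi$ in $N_i(Z_i)$ are

$$p_i-p_{i+1}-1,\qquad -K_{i+3},\qquad -K_i-1,\qquad -Z_i,$$

and the last three are negative. Thus

$$Z_i=K_{i+1}+K_{i+2},\qquad S_i=\psi(p_i-p_{i+1}-1)-p_{i+1}.\tag{3.18}$$

So a large index $i$ is a peak if and only if $p_i\ge0>p_{i+1}$.

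If all $p_j\ge0$, then $Y$ is the solution of Theorem 2 with tail $K$. It has no large peaks, so it is not of the first kind.

Otherwise, since $p_0+p_1+p_2=1$, exactly one class of $i$ modulo 3 satisfies $p_i\ge0>p_{i+1}$. Then $Y$ has a peak and is of the first kind. All large peaks give the same $Z_i$ modulo 1 and the same $S_i$, so $(U,S)$ is unique. The last assertion follows from this uniqueness and from $Y=Y(Z_i,S_i)$. ∎

Theorem 3 solves the initial value problem. From $Y_k$ and $Y_{k+1}$ one computes four more values and tests four indices. If a peak occurs, the solution is (3.4).

If none occurs, the solution is (3.15), and there are at most three candidates for $K$. When $k\ge m$, the initial values are values of $K$. When $k\le m$, they determine $L$ through (3.15) once the parity of $m$ is chosen. The last statement of Theorem 2 then gives $m$, and $(K_m,K_{m+1})=(V_m,L_{m+1})$. Substitution in (3.15) selects the correct candidate.

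**Example.** Let $A=0$, $F_0=2$ and $G_0=0$. The values of $2Z_j$ for $j=-1,0,\dots,8$ are

$$0,\ 5,\ 2,\ -2,\ 7,\ 7,\ -1,\ 7,\ 9,\ 2.$$

The indices $0$, $4$ and $7$ are peaks, with $S_0=12+\frac32$, $S_4=\frac{19}2+4$ and $S_7=10+\frac72$. So the solution is $Y(\frac12,\frac{27}2)$.

**Remark.** In the notation of [11], the numbers $-X_{2n}$ run cyclically through $h_1$, $h_2-h_1$, $-h_2$. The solutions of the second kind therefore form the triangle

$$\max(h_1+h_2,\ h_1-2h_2,\ h_2-2h_1)\le\tfrac23Q.$$

The hypergeometric solutions of [11] lie at its centre. Theorem 1 covers the whole exterior of the triangle.

## 4 Connection formula

For solutions of the second kind the two tails are related by (3.14). For the first kind, choose a real representative $U$ and put

$$N_j^+=\psi(3U-C_{j+2}-C_{j+3}),\qquad N_j^-=(2U-C_{j+2})(2U-C_{j+3})+\kappa,$$

$$\kappa=\rho(3U-C_0-C_1)-\rho(U-C_0)-\rho(U-C_1)+\rho(U).$$

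**Theorem 4.** *Let $i_+$ be the least integer $j$ with $N_j^+<S$. Let $i_-$ be the least integer $j$ such that $N_j^-<S$ or $2U<\max(C_{j+2},C_{j+3})$. Then the tails of $Y(U,S)$ are determined by*

$$K_i=C_{i+1}-U,\qquad K_{i+1}=C_{i+2}-U+S-N_i^+\qquad(i=i_+),$$

$$L_i=C_{i+1}-U,\qquad L_{i+1}=C_{i+2}-U+S-N_i^-\qquad(i=i_-).$$

*Proof.* Fix $j$ and consider the pair $(j+3k,U+k)$ as $k\to+\infty$. Then $\alpha,\beta\to+\infty$, the first argument of $\psi$ in (3.5) is constant, and the other three tend to $-\infty$. So $N_{j+3k}(U+k)=N_j^+$ for large $k$. Taking $j=i_+-1$ and $j=i_+$, we get $i(U+k)=i_++3k$. The first pair of formulas follows from (3.13), because $C_{j+1}-K_j$ increases by 1 when $j$ increases by 3.

Next consider the pair $(j+4k,U+k)$ as $k\to-\infty$. Now $\alpha$ and $\beta$ are constant, and all four arguments in (3.5) tend to $+\infty$. Since $\rho$ is even and has period 1, equation (3.2) gives

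$$N_{j+4k}(U+k)=\alpha\beta+\kappa=N_j^-.$$

Hence $i(U+k)=i_-+4k$ for $k\ll0$. The second pair of formulas follows from (3.13), because $C_{j+1}-L_j$ increases by 1 when $j$ increases by 4. ∎

The inverse relations are also explicit. Equation (3.18) gives $(U,S)$ in terms of $K$. Theorem 3, applied at $j\ll0$ where $Z_j=L_{j+2}$, gives $(U,S)$ in terms of $L$.

We measure the amplitudes of the tails by

$$\xi=\max_j(-X_j),\qquad \eta=\max_j|D_j|.$$

In the notation of [11], $\xi=\max(h_1,h_2-h_1,-h_2)$ and $\eta=\max(|d_1|,|d_2|)$.

**Corollary 1.** *For fixed $A$, uniformly over all solutions,*

$$\xi=\frac{2\sqrt2}3\,\eta+O(1).$$

*Consequently the connection map $L\mapsto K$ has infinitely many linear pieces.*

*Proof.* For the second kind, $K$ ranges over a compact set, so $m$ is bounded. By (3.14), both $\xi$ and $\eta$ are then bounded. Consider a solution of the first kind.

Let $i=i_+$ and $\delta=3U-C_{i+1}-C_{i+2}$. From $\psi(\delta-1)<S\le\psi(\delta)$ we get $\delta=\sqrt{2S}+O(1)$. Theorem 4 gives $X_i=-\delta/3$. The inequalities $p_i\ge0>p_{i+1}$ show that $X_{i+1}$ and $X_{i+2}$ are at least $X_i-\frac13$. Hence $\xi=\frac13\sqrt{2S}+O(1)$.

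Let $i=i_-$, $\gamma=2U-C_{i+2}$ and $\mu=S-N_i^-$. We have $N_i^-<S\le N_{i-1}^-=N_i^-+\gamma$. So $0<\mu\le\gamma$ and $\gamma=\sqrt S+O(1)$. Theorem 4 gives

$$D_i=-\frac\gamma2+O(1),\qquad D_{i+1}=-\frac\gamma2+\mu+\frac14.$$

Hence $\eta=\frac12\sqrt S+O(1)$, which proves the first assertion.

By Lemma 1, on any bounded set the map $(L_0,L_1)\mapsto(K_0,K_1)$ is a finite composition of continuous piecewise linear maps with integer slopes. So along the ray $(D_0,D_1)=(t,0)$, $t>0$, the function $\xi(t)$ has integer slopes. If there were only finitely many pieces, $\xi(t)/t$ would tend to an integer. But its limit is $2\sqrt2/3$. ∎

In particular, no finite list of branch patterns with fixed switching times can describe all solutions.

## 5 Bäcklund transformation

Murata [11, Section 4] proved that if $(F_n,G_n)$ satisfies (2.1), then

$$\begin{aligned}
\mathsf F_n&=\max\{F_{n+1}+(n+1)Q+A-G_n,\,0\}-\max(F_{n+1},\,G_n-nQ),\\
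\mathsf G_n&=Q+\max\{(n+1)Q+A,\,G_n-F_{n+1}\}-\max(F_{n+1},\,G_n-nQ)
\end{aligned}\tag{5.1}$$

satisfies (2.1) with $A+2Q$ in place of $A$.

**Theorem 5.** *The transformation (5.1) sends the solution $Y(U,S)$ with parameter $A$ to the solution $Y(U,S)$ with parameter $A+2Q$. It sends a solution of the second kind to one of the second kind, replacing $p_j$ by $p_{j+1}$.*

*Proof.* As $n\to+\infty$ we have $F_n=nQ/3+O(1)$ and $G_n=2nQ/3+O(1)$. So for large $n$, (5.1) reduces to

$$\mathsf F_n=(n+1)Q+A-G_n,\qquad \mathsf G_n=(n+2)Q+A-F_{n+1}.$$

By definition, $Z_{2n}=F_n+(n+1)Q$ and $Z_{2n+1}=A+(2n+2)Q-G_n$. The corresponding quantities for the new solution, formed with $A+2Q$, therefore satisfy $\mathsf Z_j=Z_{j+1}$ for large $j$. Since $p_j=Z_j-Z_{j-1}$ there, $p_j$ is replaced by $p_{j+1}$, and the kind is preserved. The large peaks move by one step, and by (3.18) the values $Z_i$ and $S_i$ at them are unchanged. Theorem 3 completes the proof. ∎

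Thus (3.3), with $A$ replaced by $A+2kQ$, also gives the $k$-th iterate of (5.1) in closed form.

## 6 Positive solutions of $q$-$P(A_6)$

An ultradiscrete limit is normally taken at a fixed time. We show that here it is uniform in time, so that the connection formula applies to (1.1). Every positive solution of (1.1) with $q>1$ and $a>0$ corresponds to a sequence $Y^\varepsilon$ of Section 2, with $\varepsilon=1/(2\log q)$.

**Theorem 6.** *Let $Y$ be a solution of (2.2) with tails $K$ and $L$, and let $0<\varepsilon\le\varepsilon_0$. There are unique solutions $K^\varepsilon$ of (2.3) and $L^\varepsilon$ of (2.4) such that*

$$Y_j^\varepsilon-K_j^\varepsilon\to0\quad(j\to+\infty),\qquad Y_j^\varepsilon-L_j^\varepsilon\to0\quad(j\to-\infty).$$

*Moreover, there is a constant $M'$, independent of $j$ and $\varepsilon$, such that*

$$|Y_j^\varepsilon-Y_j|+|K_j^\varepsilon-K_j|+|L_j^\varepsilon-L_j|\le M'\varepsilon\qquad(j\in\mathbb Z).$$

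*Proof.* Equation (2.5) can be written as

$$Y^\varepsilon_{j-1}+Y^\varepsilon_{j+1}=C_j-(Y_j^\varepsilon)_+-r_j,\qquad r_j=\varepsilon\log\bigl(1+e^{-|Y_j^\varepsilon|/\varepsilon}\bigr).$$

Here $0<r_j\le\varepsilon e^{-|Y_j^\varepsilon|/\varepsilon_0}$, so $\sum_jr_j=O(\varepsilon)$ by Lemma 1. The same lemma provides $J>0$, independent of $\varepsilon$, such that $Y_j$ and $Y_j^\varepsilon$ are positive for $j\ge J$ and negative for $j\le-J$.

Put $e_j=Y_j^\varepsilon-Y_j$. We have $e_0=e_1=0$ and $|e_{j-1}+e_{j+1}|\le|e_j|+\varepsilon$. Hence $e_j=O(\varepsilon)$ for $|j|\le J+3$. Outside this range the equations are linear, and subtracting two of them gives

$$e_{j+2}-e_{j-1}=r_j-r_{j+1}\quad(j\ge J),\qquad e_{j-3}-e_{j+1}=r_j-r_{j-2}\quad(j\le-J).$$

So $e_j=O(\varepsilon)$ uniformly in $j$. Furthermore, $e_j$ converges along each class modulo 3 as $j\to+\infty$, and along each class modulo 4 as $j\to-\infty$.

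The limits are periodic sequences of size $O(\varepsilon)$ that solve the homogeneous forms of (2.3) and (2.4). Adding them to $K$ and $L$ gives $K^\varepsilon$ and $L^\varepsilon$. These are unique because a periodic sequence tending to zero vanishes. ∎

## 7 Concluding remarks

Theorems 1–3 describe every solution of ud-$P(A_6)$, for all real $A$ and all $Q\ne0$, and so remove the restriction on the parameters in [11]. The many branches of a solution are accounted for by the position of a single maximum, which advances once every three or four steps.

The results apply to the equation with parity variables as well. By [6, Proposition 1], the amplitudes of its solutions obey (2.1) as long as the evolution is unique. The amplitudes of every solution without indefinite evolution are therefore given by Theorem 1 or Theorem 2. Solutions with indefinite steps, such as the Airy-type solutions of [5], are not covered.

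For $q$-$P(A_6)$, Theorems 2, 4 and 6 determine the connection map of positive solutions up to an error $O(\varepsilon)$. We have not determined that map exactly at finite $q$.

## References

[1] Bershtein M., Shchechkin A., $q$-deformed Painlevé $\tau$ function and $q$-deformed conformal blocks, *J. Phys. A* **50** (2017), 085202, arXiv:1608.02566.

[2] Gamayun O., Iorgov N., Lisovyy O., Conformal field theory of Painlevé VI, *J. High Energy Phys.* **2012** (2012), no. 10, 038.

[3] Hamamoto T., Kajiwara K., Witte N.S., Hypergeometric solutions to the $q$-Painlevé equation of type $(A_1+A_1')^{(1)}$, arXiv:nlin/0607065.

[4] Hone A.N.W., Inoue R., Discrete Painlevé equations from Y-systems, *J. Phys. A* **47** (2014), 474007, arXiv:1405.5379.

[5] Igarashi H., Isojima S., Takemura K., New Airy-type solutions of the ultradiscrete Painlevé II equation with parity variables, arXiv:1509.05248.

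[6] Igarashi H., Takemura K., On two-parameter solutions of simultaneous ultradiscrete Painlevé II equation with parity variables, arXiv:1611.05385.

[7] Intriligator K., Morrison D.R., Seiberg N., Five-dimensional supersymmetric gauge theories and degenerations of Calabi–Yau spaces, *Nuclear Phys. B* **497** (1997), 56–100.

[8] Isojima S., Satsuma J., A class of special solutions for the ultradiscrete Painlevé II equation, *SIGMA* **7** (2011), 074.

[9] Mano T., Asymptotic behaviour around a boundary point of the $q$-Painlevé VI equation and its connection problem, *Nonlinearity* **23** (2010), 1585–1608.

[10] Matsuhira Y., Nagoya H., Combinatorial expressions for the tau functions of $q$-Painlevé V and III equations, *SIGMA* **15** (2019), 074.

[11] Murata M., Exact solutions with two parameters for an ultradiscrete Painlevé equation of type $A_6^{(1)}$, *SIGMA* **7** (2011), 059.

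[12] Nakata Y., The solution to the initial value problem for the ultradiscrete Somos-4 and 5 equations, arXiv:1701.04262.

[13] Nobe A., Ultradiscrete QRT maps and tropical elliptic curves, *J. Phys. A* **41** (2008), 125205.

[14] Ormerod C.M., Hypergeometric solutions to ultradiscrete Painlevé equations, arXiv:nlin/0610048.

[15] Ormerod C.M., Yamada Y., From polygons to ultradiscrete Painlevé equations, *SIGMA* **11** (2015), 056.

[16] Ramani A., Grammaticos B., Hietarinta J., Discrete versions of the Painlevé equations, *Phys. Rev. Lett.* **67** (1991), 1829–1832.

[17] Roffelsen P., On $q$-Painlevé VI and the geometry of Segre surfaces, arXiv:2305.17912.

[18] Sakai H., Rational surfaces associated with affine root systems and geometry of the Painlevé equations, *Comm. Math. Phys.* **220** (2001), 165–229.

[19] Takahashi D., Tokihiro T., Grammaticos B., Ohta Y., Ramani A., Constructing solutions to the ultradiscrete Painlevé equations, *J. Phys. A* **30** (1997), 7953–7966.

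[20] Tokihiro T., Takahashi D., Matsukidaira J., Satsuma J., From soliton equations to integrable cellular automata through a limiting procedure, *Phys. Rev. Lett.* **76** (1996), 3247–3250.
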